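\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand\bR{\mathbb{R}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\cF{\mathcal{F}}
\newcommand\cE{\mathcal{E}}
\newcommand\cL{\mathcal{L}}
\newcommand\Div{\operatorname{div}}
\newcommand\osc{\operatorname*{osc}}
\newcommand\loc{{\rm loc}}

\begin{document}

\title[VMO diffusion and large Morrey drift]
{On weak solutions of time inhomogeneous It\^o's equations
with VMO diffusion and large Morrey drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Weak solutions, VMO diffusion, Morrey drift, divergence-free drift}
\subjclass{60H10, 60J60, 35K10}

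\begin{abstract}
We prove weak existence, conditional weak uniqueness, and the strong
Feller property for It\^o's equations with VMO diffusion and a drift whose
Morrey norm, based on weak $L_2$, is arbitrarily large. Only the mean inward
flux of the drift has to be small, so all drifts of this class with
nonnegative divergence are allowed. The exponent $2$ cannot be lowered,
even for unit diffusion and divergence-free drift.
\end{abstract}

\maketitle

\section{Introduction}

Let $d\geq2$ and $\delta\in(0,1]$. Let $a$ and $b$ be Borel functions on
$\bR^{d+1}$, where $b(t,x)\in\bR^d$ and $a(t,x)$ is a symmetric matrix with
eigenvalues in $[\delta,\delta^{-1}]$. Put $\sigma=\sqrt a$ and consider
\begin{equation}\label{sde}
dx_s=\sigma(s,x_s)\,dw_s+b(s,x_s)\,ds,\quad s\geq t,\qquad x_t=x.
\end{equation}
A solution always means a weak solution for which $|b(s,x_s)|$ is almost
surely locally integrable in $s$.

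Stroock and Varadhan \cite{SV} proved that \eqref{sde} is well posed for
continuous $a$ and bounded $b$. Krylov \cite{Kr} extended this to $a$ with
small mean oscillation in $x$ and $b=b_M+b_B$, where
$b_B\in L_2(\bR,L_\infty)$ and
\begin{equation}\label{KM}
\Big(\fint_{B}|b_M(t,x)|^{p_b}\,dx\Big)^{1/p_b}\leq\hat b_M\rho^{-1}
\end{equation}
for all $t$ and all balls $B$ of small radius $\rho$. Here $p_b\in(d/2,d]$ and
$\hat b_M$ is \emph{small}. He showed that solutions exist and form a strong
Markov process with strong Feller resolvent. They are unique in law among
solutions satisfying
\begin{equation}\label{KE}
E\int_t^T|f(s,x_s)|\,ds\leq N\|f\|_{L_{q_0}(\bR,L_{p_0})}
\end{equation}
for a fixed pair with $1<p_0<p_b$ and $d/p_0+2/q_0<2$. Morrey norms over
parabolic cylinders, with any exponent greater than one, are treated by
Kinzebulatov \cite{Ki} for constant $a$ and by Krylov \cite{Kr2,Kr26} for
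$a$ in VMO. In these works the Morrey norm is small as well.

Some smallness is necessary: with unit diffusion and $b=-(d/2)x/|x|^2$
no solution starts from the origin. This drift, however, points inward.
Large drifts whose divergence vanishes or has a favorable sign have been
studied by the energy method, see \cite{NU,SSSZ,QX,KS} for parabolic
equations and \cite{RZ,KV} for stochastic ones. That method needs constant
$a$, an operator in divergence form, or conditions on the derivatives of
$a$. For $a$ that is merely VMO, or merely continuous, we know of no
well-posedness theorem allowing a large constant in \eqref{KM}. The
difficulty is real, since a uniformly small change of $a$ can turn a large
divergence-free drift into a trap (Example \ref{trap}).

We show that \emph{only the mean inward flux of the drift needs to be small},
provided its Morrey norm with exponent $2$, or even weak exponent $2$, is
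finite (Theorem \ref{main}). A small Morrey drift with any exponent greater
than one may be added. We also replace \eqref{KE} with an integrability
condition along trajectories. Theorem \ref{sharp} shows that the exponent
$2$ is optimal. Thus, for $a$ in VMO and $\Div b_M\geq0$,
\emph{the smallness of $\hat b_M$ can be dropped from the theorem of
\cite{Kr} if and only if $p_b\geq2$}. For $d\geq4$ this covers the whole
range of $p_b$ in \cite{Kr}. Strong solutions need not exist under our
assumptions, by an example of Luo and Zhao \cite{LZ}.

The results are stated in Section \ref{s2}. Section \ref{s3} contains a
Liouville theorem. From it we derive an a priori estimate and existence in
Section \ref{s4}, and uniqueness in Section \ref{s5}. The counterexamples
are in Section \ref{s6}.

Our notation is as follows. We write $z=(t,x)$, $|z|=\max(|t|^{1/2},|x|)$,
$$
C_\rho(t,x)=[t,t+\rho^2)\times B_\rho(x),\qquad C_\rho=C_\rho(0,0),
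$$
and use $\fint$ for averages. The symbols $Du$, $D^2u$ stand for derivatives
in $x$, and $W^{1,2}_p$ consists of $u$ with
$u,Du,D^2u,\partial_tu\in L_p=L_p(\bR^{d+1})$. The exponent conjugate to $p$
is $p'$. Constants $N$ may vary from line to line. Finally,
$$
\cL_0=\partial_t+(1/2)a^{ij}D_{ij},\qquad \cL=\cL_0+b^iD_i .
$$

\section{Setting and main results}\label{s2}

For $C=C_\rho(t,x)$ let $a_C(s)$ be the average of $a(s,\cdot)$ over
$B_\rho(x)$. With suprema over all such $C$ with $\rho\leq1$, set
$$
a^\#=\sup_C\fint_C|a-a_C|,\qquad
\Phi(b)=\sup_C\fint_Cb(s,y)\cdot(x-y)\,dyds,
$$
$$
[b]_p=\sup_C\rho\Big(\fint_C|b|^p\Big)^{1/p},\qquad
[b]_{2,w}=\sup_C\sup_{\lambda>0}\rho\lambda
\Big(\fint_CI_{|b|>\lambda}\Big)^{1/2}.
$$
Integrating the distribution function gives
\begin{equation}\label{weak}
[b]_l\leq\big(2/(2-l)\big)^{1/l}[b]_{2,w},\qquad 1\leq l<2.
\end{equation}
We call $\Phi(b)$ the mean inward flux of $b$. Since
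\begin{equation}\label{flux}
\Div_x\int_{C_\rho(t,x)}(\rho^2-|x-y|^2)\,b\,dyds
=-2\int_{C_\rho(t,x)}b\cdot(x-y)\,dyds,
\end{equation}
we have $\Phi(b)\leq0$ if and only if $\Div b\geq0$ as a distribution.

To \emph{zoom by $\rho$ at $(t_0,x_0)$} means to replace $a$ and $b$ with
$a(t_0+\rho^2t,x_0+\rho x)$ and $\rho b(t_0+\rho^2t,x_0+\rho x)$. For
$\rho\leq1$ this increases none of the four quantities. By zooming, it is
enough to check the next assumption on cylinders of sufficiently small radius.

\begin{assumption}[$\varepsilon$]\label{ass}
We have $b=b_L+b_S$ (a large and a small part) with Borel summands, and
$$
[b_L]_{2,w}\leq K,\qquad \Phi(b_L)\leq\varepsilon,\qquad
[b_S]_p\leq\varepsilon,\qquad a^\#\leq\varepsilon .
$$
\end{assumption}

Since $[b]_p$ increases with $p$, we lose nothing by taking $p\leq3/2$. Put
$$
\|f\|_{\nu,\alpha}=\sup_{\rho\leq1,\,z}\rho^{2-\alpha}
\Big(\fint_{C_\rho(z)}|f|^\nu\Big)^{1/\nu}.
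$$

\begin{theorem}\label{main}
For every $K\in(0,\infty)$ there is
$\alpha_0=\alpha_0(d,\delta,K)\in(0,1/2]$ with the following property. Let
$0<\alpha<\alpha_0$, $1<q<p\leq3/2$, and $\nu>1$. Call a solution of
\eqref{sde} admissible if
\begin{equation}\label{adm}
\int_t^T\big(|b_L|^{2-\alpha}+|b_S|^q\big)(s,x_s)\,ds<\infty
\quad\text{(a.s.) for all }T\in(t,\infty).
\end{equation}
Then there are $\varepsilon>0$ and $N$, depending only on
$d,\delta,K,\alpha,p,q,\nu$, such that under Assumption
\ref{ass}\,$(\varepsilon)$ the following holds.

(i) For every $(t,x)$ there is an admissible solution such that, for all
$T>0$ and Borel $f\geq0$,
\begin{equation}\label{kry}
E\int_t^{t+T}f(s,x_s)\,ds\leq N(T^{\alpha/2}+T)\|f\|_{\nu,\alpha}.
\end{equation}

(ii) All admissible solutions starting from $(t,x)$ have the same law
$P_{t,x}$.

(iii) The family $P_{t,x}$ is strong Markov and strong Feller. More
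precisely, for bounded Borel $g$, $T\in\bR$, and $h>0$, the function
$E_{t,x}g(x_T)$ is $\alpha$-H\"older continuous on $\{t\leq T-h\}$ in the
parabolic distance.
\end{theorem}

\begin{theorem}\label{sharp}
Let $a$ be the unit matrix, $p\in(1,2)$, and $m\in(1,\infty)$. There is a
Borel $b$, smooth and divergence free in $x$ for each $t$ and vanishing for
$t\notin[1,2]$, such that
\begin{equation}\label{supM}
\sup_{t,x}\sup_{\rho>0}\rho\Big(\fint_{B_\rho(x)}|b(t,y)|^p\,dy\Big)^{1/p}
<\infty
\end{equation}
and, for every $x$, equation \eqref{sde} has two solutions starting from
$(0,x)$ with different laws. For both of them
$E\int_0^\infty|b(s,x_s)|^p\,ds<\infty$, and $x_s$ has, for almost all $s$, a
density $\mu(s,\cdot)$ with $\mu\in L_m([1,T]\times\bR^d)$ for all finite $T$.
\end{theorem}

\begin{remark}
The drifts of \cite{Kr} correspond to $b_L=0$, because $[b_B]_2$ becomes
small after zooming. For $\nu\leq p_0\wedge q_0$ and
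$\alpha\leq2-d/p_0-2/q_0$, estimate \eqref{kry} implies \eqref{KE}.
Conversely, \eqref{KE} implies \eqref{adm} for these drifts if
$q\leq p_b/p_0$. So, up to the values of the small constants,
Theorem \ref{main} contains the result of \cite{Kr} described in the
introduction.

If \eqref{KM} holds with $p_b\geq2$ and any $\hat b_M$, and
$\Div b_M\geq0$, we take $b_L=b_M$ and $b_S=b_B$. Theorem \ref{main} then
applies to every $a$ of vanishing mean oscillation in $x$. For $p_b<2$
uniqueness in the class \eqref{KE} fails. Indeed, in Theorem \ref{sharp}
the density is Gaussian for $s\leq1$, and
$\|\mu(s,\cdot)\|_{L_{p_0'}}\leq1+\|\mu(s,\cdot)\|_{L_m}$ if $m\geq p_0'$.
Hence both solutions satisfy \eqref{KE} when $m\geq p_0'\vee q_0'$.
\end{remark}

\begin{example}
Let $d=2n$, $x=(x^1,\dots,x^n)$ with $x^i\in\bR^2$, and
$$
b^i(x)=\sum_{j\neq i}
\frac{\gamma_{ij}(x^i-x^j)^\perp+\kappa_{ij}(x^i-x^j)}{|x^i-x^j|^2},
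\qquad\gamma_{ij}\in\bR,\quad\kappa_{ij}\geq0.
$$
This includes point vortices and the planar Coulomb gas. Such drifts are in
general not in $L_{2,\loc}$, but $[b]_{2,w}<\infty$ and $\Div b\geq0$.
Theorem \ref{main} applies for all intensities, all starting points
including collisions, and all $a$ of vanishing mean oscillation in $x$.
\end{example}

\section{A Liouville theorem}\label{s3}

In this section $a=a(t)$, $\Div b\geq0$, and
\begin{equation}\label{b32}
\Big(\fint_{C_\rho(z)}|b|^{3/2}\Big)^{2/3}\leq3K/\rho
\quad\text{for all }z\text{ and all }\rho>0.
\end{equation}
We are given a continuous $v\in W^{1,2}_{1,\loc}$ with $\cL v=0$ (a.e.), and
we assume that $Dv\in L_{\ell,\loc}$ and $b\in L_{\ell',\loc}$ for some
$\ell\in[2,\infty)$. Constants $N$ depend only on $d,\delta,K$.

\begin{theorem}\label{liou}
There is $\alpha_0=\alpha_0(d,\delta,K)\in(0,1/2]$ such that, if
$v(z)=O(|z|^\alpha)$ at infinity for some $\alpha<\alpha_0$, then $v$ is
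constant.
\end{theorem}

For other classes of drifts such statements are found in \cite{NU,SSSZ}.
We use the method of Moser \cite{Mo}. An extra step is needed because
\eqref{b32} gives no information on individual time slices.

Let $F$ be smooth, positive, and convex, and let $w=F(v)$. Then
$\cL w\geq(\delta/2)F''(v)|Dv|^2$. Take a smooth $\phi\geq0$ with compact
support in $x$, and $t<t'$. Mollifying $\phi wI_{[t,t']}$ and using
$\Div b\geq0$, we get $\int_t^{t'}\!\int b\cdot D(\phi w)\leq0$. Therefore
\begin{multline}\label{basic}
\int(\phi w)(t)\,dx+\frac\delta2\int_t^{t'}\!\!\int\phi F''(v)|Dv|^2
\leq\int(\phi w)(t')\,dx\\
+\int_t^{t'}\!\!\int\Big(w|\partial_t\phi|
+|D\phi|\big(\delta^{-1}|Dw|+|b|w\big)\Big).
\end{multline}

\begin{lemma}\label{sup}
If $F\geq0$ is convex in a neighborhood of $v(\bar C_1)$ and $w=F(v)$, then
$\sup_{C_{1/2}}w\leq N\|w\|_{L_2(C_1)}$.
\end{lemma}

Proof. By approximation, we may assume that $F$ is smooth and positive. Set
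$$
\cE(R)=\int_{C_R}\big(|Dw|^2+|b|w^2\big)<\infty .
$$
We first show that, for $1/2\leq R<R+h\leq1$ and $0<r\leq h$,
\begin{equation}\label{trace}
\int_{C_R}|b|w^2\leq Nr^{1/3}\cE(R+h)+Nr^{-4/3}\int_{C_{R+h}}w^2.
\end{equation}

Let $r_j=2^{-j}r$, $\tau_j=r_j^{5/2}$, and
$P_j=P_j(t,x)=[t,t+\tau_j)\times B_{r_j}(x)$. By \eqref{b32} and H\"older's
inequality,
\begin{equation}\label{thin}
\fint_{P_j}|b|\leq Nr_j^{-4/3}.
\end{equation}
Let $\eta_j$ be a standard mollifier in $x$ of radius $r_j$, and let
$w_j(t,x)$ be the average of $(w(s,\cdot)*\eta_j)(x)$ over
$s\in[t,t+\tau_j]$. Then $w_j\to w$ pointwise. By \eqref{basic}, the function
$y(s)=(w(s,\cdot)*\eta_{j+1})(x)$ satisfies
$$
y(t+\lambda\tau_{j+1})-y(t+\lambda\tau_j)\leq
N\frac{\tau_j}{r_j}\fint_{P_j}\big(|Dw|+|b|w\big),\qquad\lambda\in[0,1].
$$
Integrate in $\lambda$ and use Poincar\'e's inequality to pass from
$\eta_{j+1}$ to $\eta_j$. This bounds $w_{j+1}-w_j$ from above, and summation
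gives
\begin{equation}\label{tele}
w\leq N\fint_{P_0}w+N\sum_{j\geq0}
\Big(r_j\fint_{P_j}|Dw|+r_j^{3/2}\fint_{P_j}|b|w\Big).
\end{equation}
By \eqref{thin}, Fubini's theorem, and Cauchy's inequality, for $g\geq0$,
$$
\int_{C_R}|b|\fint_{P_j}g\leq Nr_j^{-4/3}\int_{C_{R+h}}g,\qquad
\Big(\fint_{P_j}|b|w\Big)^2\leq Nr_j^{-4/3}\fint_{P_j}|b|w^2 .
$$
Hence the norm in $L_2(C_R,|b|\,dz)$ of the $j$th term of the sum in
\eqref{tele} is at most $N(r_j^{1/3}+r_j^{1/6})\cE^{1/2}(R+h)$. The norm of
the first term is at most $Nr^{-2/3}\|w\|_{L_2(C_{R+h})}$. This proves
\eqref{trace}.

Next apply \eqref{basic} to $F^2$, with $\phi$ the square of a cutoff
function. Since $(F^2)''\geq2(F')^2$, we obtain
\begin{equation}\label{energy}
\sup_{0\leq t<R^2}\int_{B_R}w^2\,dx+\cE(R)\leq
N\int_{C_{R+h}}\big(h^{-1}|b|+h^{-2}\big)w^2 .
\end{equation}
Use \eqref{trace} on the right, with $R+h$ in place of $R$ and $r=(ch)^3$,
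where $c$ is small. For $R+2h\leq1$ this yields
$$
\cE(R)\leq\tfrac12\cE(R+2h)+Nh^{-5}\int_{C_{R+2h}}w^2 .
$$
The standard iteration lemma (\cite[Lemma V.3.1]{Gi}) removes the first term
on the right. By \eqref{energy} and the parabolic Sobolev inequality it
follows that, with $\chi=1+2/d$,
$$
\|w\|^2_{L_{2\chi}(C_R)}\leq Nh^{-6}\|w\|^2_{L_2(C_{R+h})} .
$$
The same holds, with the same $N$, for every $w^{\chi^j}$, because
$F^{\chi^j}$ is convex. Moser's iteration finishes the proof. \qed

\medskip
{\bf Proof of Theorem \ref{liou}.} Suppose that $0\leq v\leq1$ in $C_2$. Take
$\zeta\in C_0^\infty(B_2)$ with $\zeta=1$ on $B_1$ and
$\int\zeta^2\leq(9/8)|B_1|$. Let $\tau\in(0,1]$ and $\Lambda\geq13$ be chosen
below. Replacing $v$ with $1-v$ if necessary, we may assume that
$\{v(\tau,\cdot)\geq1/2\}$ carries at least half of the measure
$\zeta^2dx$. Set
$$
w=F(v),\qquad F(v)=\ln\frac{2}{v+2e^{-\Lambda}}.
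$$
Then $0<w\leq\Lambda$, $w\leq\ln4$ where $v\geq1/2$, and $F''=(F')^2$. By
\eqref{basic} and \eqref{b32}, for $t\in[0,\tau]$,
$$
\int\zeta^2w(t)\,dx+\frac\delta4\int_t^\tau\!\!\int\zeta^2|Dw|^2\leq
\frac98\Big(\frac\Lambda2+\ln4\Big)|B_1|+N\Lambda\tau^{1/3}
\leq\frac34\Lambda|B_1|,
$$
once $\tau=\tau(d,\delta,K)$ is small enough. So the mean of $w(t,\cdot)$ over
$B_1$ is at most $3\Lambda/4$, and Poincar\'e's inequality gives
$$
\int_0^\tau\!\!\int_{B_1}(w-3\Lambda/4)_+^2\leq N\Lambda .
$$
By Lemma \ref{sup}, rescaled to $C_{\sqrt\tau}$, we have
$w\leq3\Lambda/4+N\sqrt\Lambda\leq\Lambda-1$ in $C_{\sqrt\tau/2}$ if
$\Lambda=\Lambda(d,\delta,K)$ is large. Thus $v\geq e^{-\Lambda}$ there.

By scaling and translation, with $\gamma=\sqrt\tau/4$,
$$
\osc_{C_{\gamma R}(z)}v\leq(1-e^{-\Lambda})\osc_{C_R(z)}v
\quad\text{for all }R,z .
$$
Choose $\alpha_0\in(0,1/2]$ with $1-e^{-\Lambda}\leq\gamma^{\alpha_0}$,
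iterate, and let $R\to\infty$. \qed

\section{Existence of solutions}\label{s4}

From now on $\alpha_0$ is taken from Theorem \ref{liou}. Decreasing $\nu$
only strengthens Theorem \ref{main}, so we assume that
$$
\nu(2-\alpha)<2,\qquad\nu q\leq p .
$$
For $\beta\in[\alpha,1)$ and $r\in(0,1]$ set
$\varphi(\rho)=\rho^\alpha\min(1,\rho/r)^{\beta-\alpha}$ and
$$
\langle u\rangle_\varphi=\sup_{z\neq z'}
\frac{|u(z)-u(z')|}{\varphi(|z-z'|)},\qquad
\|f\|_\varphi=\sup_{\rho\leq1,\,z}\frac{\rho^2}{\varphi(\rho)}
\Big(\fint_{C_\rho(z)}|f|^\nu\Big)^{1/\nu}.
$$
Note that $\|f\|_\varphi\leq\sup|f|$. For existence we need only
$\beta=\alpha$, in which case $\|f\|_\varphi=\|f\|_{\nu,\alpha}$. Values of
$\beta$ close to one will be used for uniqueness.

\begin{theorem}\label{apriori}
There are $\varepsilon_1>0$ and $N$, depending only on
$d,\delta,K,p,\nu,\alpha,\beta$, such that, if Assumption
\ref{ass}\,$(\varepsilon_1)$ holds and $r\sup|b_L|\leq\varepsilon_1$, then for
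all $u\in W^{1,2}_{d+3}$
$$
\langle u\rangle_\varphi\leq N\big(\|\cL u\|_\varphi+\sup|u|\big).
$$
\end{theorem}

Before the proof we list three known facts.

(F1) (See \cite[Theorem 6.3]{DK} and \cite[Theorem 3.2]{Kr}.) For
$l\in(1,\infty)$ there is $\theta=\theta(d,\delta,l)>0$ such that, if
$a^\#\leq\theta$, then for $u\in W^{1,2}_l$
$$
\|\partial_tu\|_{L_l}+\|D^2u\|_{L_l}\leq
N(d,\delta,l)\big(\|\cL_0u\|_{L_l}+\|u\|_{L_l}\big).
$$
If, in addition, $b$ is bounded, $S<T$, and $f\in L_l$, then the problem
$\cL u=-f$, $u(T,\cdot)=0$ has a unique solution in
$W^{1,2}_l((S,T)\times\bR^d)$.

(F2) (\cite[Theorem 4.1]{KrA}.) For $1<\nu<p\leq d+2$ and $u\in W^{1,2}_\nu$,
$$
\|\,|b|\,|Du|\,\|_{L_\nu}\leq N\sup_{\rho>0,\,z}\rho
\Big(\fint_{C_\rho(z)}|b|^p\Big)^{1/p}
\big(\|\partial_tu\|_{L_\nu}+\|D^2u\|_{L_\nu}\big).
$$

(F3) Equation \eqref{sde} is solvable if $b$ is bounded
(\cite[Theorem 2.6.1]{Kr77}). For any $b$, any solution, and any bounded
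stopping time $\tau$ with $E\int_t^\tau|b|\,ds<\infty$, we have
$E\int_t^\tau|f(s,x_s)|\,ds\leq N\|f\|_{L_{d+1}}$ with $N$ independent of $f$
(\cite{Kr86}, see also \cite[Section 1.1]{Kr26}).

Functions in $W^{1,2}_{d+3}$ are bounded, are Lipschitz in the parabolic
distance, and have bounded continuous gradient. So (F3) and mollification
show that It\^o's formula holds for $u\in W^{1,2}_{d+3,\loc}$ along every
solution of \eqref{sde}.

We write $|f|_l=\sup_z\|f\|_{L_l(C_1(z))}$ and
$\ell=\nu(2-\alpha)/(1-\alpha)>2$.

\begin{lemma}\label{local}
Let Assumption \ref{ass}\,$(\varepsilon)$ hold with a sufficiently small
$\varepsilon$. Let $u\in W^{1,2}_{d+3}$ satisfy
$|u(z)-u(z')|\leq H|z-z'|^\alpha$ for $|z-z'|\leq1$. Then
$$
|\partial_tu|_\nu+|D^2u|_\nu+|Du|_\ell+\varepsilon^{-1}|b_S\cdot Du|_\nu
\leq N\big(|\cL u|_\nu+H\big).
$$
Here $N$ and the bound on $\varepsilon$ depend only on
$d,\delta,K,p,\nu,\alpha$.
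\end{lemma}

Proof. Let $A=|\partial_tu|_\nu+|D^2u|_\nu$, which is finite. We start with a
form of Nirenberg's interpolation inequality \cite{Ni}. Let $G(t,\cdot)$ be
the maximal function of $|D^2u(t,\cdot)|$ over balls of radius at most one.
Comparing $Du$ with its mollification at scale $\rho\leq1$, we get
$|Du|\leq N(\rho G+H\rho^{\alpha-1})$. Minimizing in $\rho$ gives
$|Du|\leq NH+NH^{1-\nu/\ell}G^{\nu/\ell}$. By the maximal theorem and Young's
inequality, for every $\gamma>0$,
\begin{equation}\label{interp}
|Du|_\ell\leq\gamma A+N(\gamma)H .
\end{equation}
Since $1/\nu=1/\ell+1/(\nu(2-\alpha))$, estimate \eqref{weak} yields
$|b_L\cdot Du|_\nu\leq N|Du|_\ell$.

Fix $z$ and a smooth cutoff function $\zeta$ equal to one on $C_1(z)$. Apply
(F2) to $b_SI_{C_1(z)}$ and $\zeta(u-u(z))$, and take the supremum in $z$. We
get $|b_S\cdot Du|_\nu\leq N\varepsilon(A+H)$. In the same way (F1) gives
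$$
A\leq N\big(|\cL_0u|_\nu+|Du|_\nu+H\big)\leq
N\big(|\cL u|_\nu+|Du|_\ell+\varepsilon A+H\big).
$$
Now use \eqref{interp} and take $\gamma$ and $\varepsilon$ small. \qed

\medskip
{\bf Proof of Theorem \ref{apriori}.} We use the blow-up method, as in Simon
\cite{Si}. If the theorem is false, then for each $k$ there are coefficients
and $r_k$ satisfying its hypotheses with $\varepsilon_1=1/k$, and $u_k$ with
$$
\langle u_k\rangle_{\varphi_k}=1,\qquad
\|\cL_ku_k\|_{\varphi_k}+\sup|u_k|\leq1/k .
$$
Choose $z_k=(t_k,x_k)$ and $z_k'$ at distance $\rho_k>0$ such that
$|u_k(z_k)-u_k(z_k')|\geq\varphi_k(\rho_k)/2$. Since
$\varphi_k(\rho)\geq\min(\rho^\alpha,\rho^\beta)$, we have $\rho_k\to0$. Zoom
by $\rho_k$ at $z_k$, denote the new coefficients by $a_k,b_{L,k},b_{S,k}$ and
the new operator again by $\cL_k$, and set
$$
v_k(t,x)=\frac{u_k(t_k+\rho_k^2t,x_k+\rho_kx)-u_k(z_k)}{\varphi_k(\rho_k)}.
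$$
Then $|\cL_kv_k|_\nu\to0$, and $v_k$ has modulus of continuity
\begin{equation}\label{mod}
\varphi_k(\rho_k\rho)/\varphi_k(\rho_k)\leq\max(\rho^\alpha,\rho^\beta).
\end{equation}
Passing to subsequences, we may assume that $v_k\to v$ locally uniformly.
The limit is not constant, since $v(0)=0$ and $|v(z')|\geq1/2$ for some $z'$
with $|z'|=1$.

By Lemma \ref{local}, $v_k$ is bounded in $W^{1,2}_{\nu,\loc}$, $Dv_k$ is
bounded in $L_{\ell,\loc}$, and $b_{S,k}\cdot Dv_k\to0$ in $L_{\nu,\loc}$. By
interpolation $Dv_k\to Dv$ in $L_{\nu,\loc}$, and hence in $L_{l,\loc}$ for
every $l<\ell$. By \eqref{weak} we may assume that $b_{L,k}\to\bar b$ weakly
in $L_{l,\loc}$ for every $l<2$. Since $\ell>2$, it follows that
$b_{L,k}\cdot Dv_k\to\bar b\cdot Dv$ as distributions. The field $\bar b$
satisfies \eqref{b32} by \eqref{weak}. Also $\Phi(\bar b)\leq0$, so that
$\Div\bar b\geq0$.

Let $\bar a_k(t)$ be the average of $a_k(t,\cdot)$ over $B_1$. Every fixed
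cylinder came, for large $k$, from one of radius at most one. Therefore
$a_k-\bar a_k\to0$ in $L_{1,\loc}$ and, by boundedness, in $L_{\nu',\loc}$. We
may assume that $\bar a_k\to\bar a$ weakly$^*$ in $L_\infty(\bR)$. Writing
$\bar a_k^{ij}D_{ij}v_k=D_{ij}(\bar a_k^{ij}v_k)$, we pass to the limit and
find
$$
\partial_tv+(1/2)\bar a^{ij}(t)D_{ij}v+\bar b\cdot Dv=0 .
$$

If $r_k/\rho_k$ is bounded along a subsequence, then along it the left-hand
side of \eqref{mod} is at most a constant times $\rho^\alpha$. Theorem
\ref{liou} shows that $v$ is constant. Otherwise $\rho_k\leq r_k$ for large
$k$, so that $\sup|b_{L,k}|\leq1/k$ and $\bar b=0$. Then $v(t,\cdot)$ is the
convolution of $v(T,\cdot)$ with the Gaussian density of covariance
$\int_t^T\bar a\,ds$. By \eqref{mod},
$|Dv(t,x)|\leq N(T-t)^{(\beta-1)/2}\to0$ as $T\to\infty$, and again $v$ is
constant. In both cases we have a contradiction. \qed

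\medskip
We now fix the constants in Theorem \ref{main}. Set $M=1/(q-1)$ and choose
$\alpha_1\in(\alpha,\alpha_0)$ and $\beta_1\in(\alpha_1,1)$ so that
\begin{equation}\label{gap}
c:=\alpha_1-\alpha-M(1-\beta_1)>0 .
\end{equation}
Take $\varepsilon\leq\min(1,\theta(d,\delta,d+3))$ such that
$2\varepsilon\leq\varepsilon_1$ for both pairs $(\alpha,\alpha)$ and
$(\alpha_1,\beta_1)$ in place of $(\alpha,\beta)$. Let Assumption
\ref{ass}\,$(\varepsilon)$ hold.

A sharp truncation of $b_L$ may create a large flux, so we average over the
truncation level. With $J=3K/\varepsilon$ put
$$
b^n_L=\frac1J\int_n^{ne^J}b_LI_{|b_L|\leq\lambda}\,\frac{d\lambda}\lambda,
\qquad b^n=b_L^n+b_SI_{|b_S|\leq n^M},\qquad\cL^n=\cL_0+b^n\cdot D .
$$
On a cylinder of radius $\rho\leq1$ the mean inward flux of
$b_LI_{|b_L|\leq\lambda}$ is at most $\rho\lambda$. It is also at most
$$
\varepsilon+\rho\fint|b_L|I_{|b_L|>\lambda}
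\leq\varepsilon+2K^2/(\rho\lambda).
$$
Since $\int_0^\infty\min(y,2K^2/y)\,dy/y\leq3K$, we get
$\Phi(b^n_L)\leq2\varepsilon$. Thus the bounded drifts $b^n$ satisfy
Assumption \ref{ass}\,$(2\varepsilon)$. Moreover, for
$V=|b_L|^{2-\alpha}+|b_S|^q$,
\begin{equation}\label{V}
|b-b^n|\leq n^{\alpha-1}V,\qquad|b^n|^q\leq N(1+V),\qquad
\|V\|_{\nu,\alpha}\leq N .
\end{equation}

Let $x^n_\cdot$ be a solution of \eqref{sde} with drift $b^n$. Let $f$ be a
bounded Borel function with compact support in $\{t\leq T\}$. By (F1) there is
$u_n$ with $\cL^nu_n=-f$ and $u_n=0$ for $t\geq T$, and by It\^o's formula
\begin{equation}\label{un}
u_n(t,x)=E\int_t^\infty f(s,x^n_s)\,ds .
\end{equation}
In particular, $u_n$ is bounded uniformly in $n$. Apply Theorem \ref{apriori}
to $\eta(t)u_n$, where $\eta=0$ for $t\leq S-1$ and $\eta=1$ for $t\geq S$, and
let $S\to-\infty$. For both pairs of exponents and $r=\varepsilon e^{-J}/n$ we
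obtain
\begin{equation}\label{unH}
\langle u_n\rangle_\varphi\leq N\big(\|f\|_\varphi+\sup|u_n|\big).
\end{equation}

{\bf Proof of Theorem \ref{main} (i).} Suppose that $f$ also vanishes for
$t\leq T-h$. By It\^o's formula, the supremum of $|u_n|$ equals its supremum
over $[T-h,T]\times\bR^d$. So \eqref{unH} with $\varphi(\rho)=\rho^\alpha$
gives
$$
\sup|u_n|\leq Nh^{\alpha/2}\big(\|f\|_{\nu,\alpha}+\sup|u_n|\big).
$$
For small $h$ the last term is absorbed. Splitting the time interval and using
monotone convergence, we get \eqref{kry} for $x^n_\cdot$ with $N$ independent
of $n$.

By \eqref{V}, $E\int_t^T|b^n(s,x^n_s)|^q\,ds$ is bounded in $n$ for each $T$.
Hence the laws of $x^n_\cdot$ are tight. Let $P$ be the limit of a
subsequence. Since $\|f\|_{\nu,\alpha}\leq N\|f\|_{L_{d+3}}$, the estimate
$E\int_t^T|f|\,ds\leq N\|f\|_{L_{d+3}}$ holds for all $x^n_\cdot$. It passes to
$P$, first for continuous and then for Borel $f$. Approximation in $L_{d+3}$
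now shows that, along the subsequence,
\begin{equation}\label{conv}
E\,\xi(x^n_\cdot)\int_t^Tf(s,x^n_s)\,ds\to
E_P\,\xi(x_\cdot)\int_t^Tf(s,x_s)\,ds
\end{equation}
for bounded continuous $\xi$ and bounded Borel $f$ with compact support.
Therefore $P$ satisfies \eqref{kry} and, by \eqref{V}, also \eqref{adm}.

Let $\phi\in C_0^\infty(\bR^d)$. Replacing $\cL^n\phi$, $n\geq k$, or $\cL\phi$
with $\cL^k\phi$ changes the time integrals by at most $Nk^{\alpha-1}$ in the
mean, by \eqref{V}. Apply \eqref{conv} to $\cL^k\phi$ and let $k\to\infty$. We
find that $\phi(x_s)-\int_t^s\cL\phi$ is a $P$-martingale. By the equivalence
of martingale problems and stochastic equations \cite{SV}, $P$ is the law of a
solution of \eqref{sde}. \qed

\section{Weak uniqueness and the Markov property}\label{s5}

The point is that $Du_n$ grows more slowly than $b-b^n$ decays.

\begin{lemma}\label{grad}
For $u_n$ from \eqref{un} and $c$ from \eqref{gap} we have
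$|b-b^n|\,|Du_n|\leq Nn^{-c}V$, where $N$ is independent of $n$.
\end{lemma}

Proof. Use \eqref{unH} with the pair $(\alpha_1,\beta_1)$ and put
$\rho=n^{-M}$. The oscillation of $u_n$ on any cylinder of radius $\rho$ is at
most $N\varphi(\rho)\leq N\rho^{\beta_1}n^{1-\alpha_1}$. After zooming by
$\rho$ the drift $b^n$ is bounded by $e^J+1$. So the interior
$W^{1,2}_{d+3}$-estimate, which follows from (F1), and the embedding theorem
give
$$
\sup|Du_n|\leq N\big(\rho^{\beta_1-1}n^{1-\alpha_1}+\rho\sup|f|\big)
\leq Nn^{1-\alpha-c}.
$$
It remains to use \eqref{V}. \qed

\medskip
{\bf Proof of Theorem \ref{main} (ii), (iii).} Let $x_\cdot$ be any admissible
solution starting from $(t,x)$, with filtration $\cF_s$. Take $f,T,u_n$ as in
\eqref{un} with $T>t$, and a stopping time $\gamma\in[t,T]$. Put
$$
\tau_R=T\wedge\inf\Big\{s\geq t:\int_t^sV(s',x_{s'})\,ds'\geq R\Big\}.
$$
By admissibility $P(\tau_R<T)\to0$ as $R\to\infty$. We have
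$\cL u_n=-f+(b-b^n)\cdot Du_n$, and $Du_n$ is bounded. It\^o's formula on
$[\gamma\wedge\tau_R,\tau_R]$, Lemma \ref{grad}, and the uniform boundedness of
$u_n$ yield
$$
E\Big|u_n(\gamma,x_\gamma)-E\Big\{\int_\gamma^Tf(s,x_s)\,ds\Bigm|
\cF_\gamma\Big\}\Big|\leq NP(\tau_R<T)+NRn^{-c}.
$$
Let $n\to\infty$ and then $R\to\infty$. The choice $\gamma=t$ and part (i) show
that $u=\lim u_n$ exists everywhere, and that $u(t,x)=E\int_t^Tf\,ds$ for every
admissible solution starting from $(t,x)$. For general $\gamma$ we then get
$$
E\Big\{\int_\gamma^Tf(s,x_s)\,ds\Bigm|\cF_\gamma\Big\}=u(\gamma,x_\gamma).
$$
Take $f=h^{-1}I_{[S,S+h]}(s)g(x)$ with $g\in C_0^\infty(\bR^d)$ and let
$h\downarrow0$. We see that $E_{t,x}g(x_S)$ does not depend on the admissible
solution, is Borel in $(t,x)$, and satisfies
$$
E\{g(x_S)\mid\cF_\gamma\}=E_{\gamma,x_\gamma}g(x_S)
\quad\text{on }\{\gamma\leq S\}.
$$
Thus all admissible solutions are strong Markov with the same transition
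function. This proves (ii) and the Markov property. It also shows that the laws
of $x^n_\cdot$ converge to $P_{t,x}$.

Finally, for $g\in C_0^\infty(\bR^d)$ let $v_n(t,x)=Eg(x^n_T)$. By (F1), applied
to $v_n-g$, and It\^o's formula, $v_n\in W^{1,2}_{d+3}((S,T)\times\bR^d)$ for
all $S<T$, and $\cL^nv_n=0$. Apply Theorem \ref{apriori} with $\beta=\alpha$ to
$\eta(t)v_n$, where $\eta\in C_0^\infty(S-1,T)$ equals one on $[S,T-h]$. It
shows that the $\alpha$-H\"older constant of $v_n$ on $\{t\leq T-h\}$ is at most
$N(1+1/h)\sup|g|$. This bound passes to the limit in $n$. It is then a bound for
the total variation distance between the laws of $x_T$, so it holds for all
bounded Borel $g$. \qed

\section{About the sharpness of the assumptions}\label{s6}

Our $\varepsilon$ comes from a compactness argument and is not explicit. The
first example shows that it must tend to zero at least as fast as $1/K$.

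\begin{example}\label{trap}
Let $d=2$ and $K\geq2$. In polar coordinates $(r,\vartheta)$ put
$g=\operatorname{sign}\cos j\vartheta$ and $e=x^\perp/|x|$, and let
$$
b=Kg\,x/|x|^2,\qquad a=I+K^{-1}g\,e\otimes e,\qquad b(0)=0,\quad a(0)=I .
$$
Then $\Div b=0$, $[b]_{2,w}\leq K$, and $|a-I|\leq1/K$. We claim that, for a
large integer $j$, no solution starts from the origin.

Let $h(\vartheta)$ be periodic with zero mean and $h''=-2Kg$. Then
$\sup|h|\to0$ as $j\to\infty$. For $U=r(1+h)$ and large $j$ we have (a.e.)
$$
r\cL U=\tfrac12(1+g/K)(1+h)-1+Kgh<0 .
$$
Take smooth convex $F_\gamma$ with $F_\gamma=0$ on $[0,\gamma]$, $F_\gamma'=1$
on $[2\gamma,\infty)$, and $F''_\gamma\leq2/\gamma$. Then
$\cL F_\gamma(U)\leq N|b|I_{0<U\leq2\gamma}$. Stop a hypothetical solution when
$\int|b|\,ds$ reaches a given level, apply It\^o's formula, and let
$\gamma\downarrow0$. We get $U(x_s)\equiv0$, which is impossible for a
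nondegenerate diffusion.
\end{example}

We turn to Theorem \ref{sharp}. Moerschell and Sorella \cite{MS} obtained
nonuniqueness for the advection-diffusion equation with divergence-free drifts
in $L_\infty(L_p)$, $p<2$. Here we need the scale-invariant bound \eqref{supM}.
We use alternating shears at many scales, a device also used in \cite{HR}.
A vanishing push at a very small scale selects a lane at the next scale, and so
on up to scale one. The noise causes errors at the same rate at all scales, and
we correct them by redundancy, an idea of von Neumann \cite{vN}.

\medskip
{\bf Proof of Theorem \ref{sharp}.} It suffices to take $d=2$ and then add
independent Wiener coordinates. Let $M=50$ and $\pi_0=1/(2M^2)$. We will choose
a large integer $\Lambda$, then a small $\kappa\leq1/3$, and finally a large
multiple $\lambda$ of $\Lambda$. Constants $N$ may depend on all of them.

\emph{Step 1. The drift.} Put $r_n=\lambda^{-n}$ and $l_n=r_n/\Lambda$. Let
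$e_n$ be the first basis vector for even $n$ and the second one for odd $n$. An
\emph{$n$-cell} is a closed square $Q$ of the grid $r_n\bZ^2$. Let $Q^j$ be the
set of its points at distance at least $jl_n$ from $\partial Q$. We call $Q^1$
the \emph{core} of $Q$; it is a union of $(n+1)$-cells. Let $\chi_Q$ be a smooth
cutoff function supported in the core and equal to one on $Q^2$, with
$|D\chi_Q|\leq N/l_n$. Fix a smooth odd $1$-periodic $\phi$ with $|\phi|\leq1$
and $\phi=1$ on $[1/20,9/20]$.

An \emph{$n$-block} is a set $I\times Q$, where $Q$ is an $n$-cell and $I$ is a
closed interval of length $T_n=M(1+3\kappa)r_{n+1}^2$. It consists of $M$
rounds. Each round is a long pause of length $r_{n+1}^2$, followed by a steering
phase, a short pause, and a shear phase, each of length $h=\kappa r_{n+1}^2$.

During the pauses $b=0$. During the shear phase we take the field
\begin{equation}\label{shear}
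\frac{l_n}{Mh}\,\phi(x\cdot e_{n+1}/l_{n+1})\,e_n
\end{equation}
and multiply its periodic stream function of zero mean by $\chi_Q$. This gives
a divergence-free $b$, supported in the core, equal to \eqref{shear} on $Q^2$,
and bounded by $N/r_n$. In the steering phase we mark $\lfloor h/T_{n+1}\rfloor$
consecutive slots of length $T_{n+1}$. Each $(n+1)$-cell in the core is assigned
one slot, with which it forms an $(n+1)$-block, and there the construction is
repeated. For large $\lambda$ there are at least $\kappa\lambda^2/(4M)$ slots,
so we can put at most $L=\lceil4M/\kappa\rceil$ cells in each slot.

We start with the single $0$-block $[1,1+T_0]\times Q_0$, $Q_0=[0,1]^2$, and set
$b=0$ wherever it has not been defined by a shear. Blocks of the same level that
run simultaneously have the same time interval, so during pauses $b$ vanishes on
the whole plane.

At a time when $n$-blocks are in a shear phase, each $j$-cell, $j\leq n$,
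contains at most $L^{n-j}$ active $n$-cells. If $\lambda^{2-p}\geq L$, the
integral of $|b|^p$ over a $j$-cell is therefore at most
$NL^{n-j}r_n^{2-p}\leq Nr_j^{2-p}$. Together with $|b|\leq N/r_n$ this gives
\eqref{supM}.

\emph{Step 2. Steered processes.} Fix $k\geq1$ and give the $0$-block an
\emph{aim}, $+$ or $-$. Suppose that an $n$-block with aim $\pm$ starts when the
particle is at $y$. If $n<k$, choose signs $\varsigma_1,\dots,\varsigma_M$,
measurably in $y$, so that
$$
y\cdot e_n+(l_n/M)(\varsigma_1+\dots+\varsigma_M)
$$
is within $l_n/M$ of $l_n(\bZ\pm1/4)$. Give the aim $\varsigma_i$ to all its
sub-blocks in round $i$. If $n=k$, replace $b$ in this block with
$\chi_Q\,\xi e_k/T_k$, where $|\xi|\leq l_k/2$ and
$y\cdot e_k+\xi\in l_k(\bZ\pm1/4)$. This defines a process $x^k_\cdot$ starting
from $(0,x)$, with unit diffusion and a bounded adapted drift $\beta^k_s$.

Say that an $n$-block with aim $\pm$ \emph{succeeds} if at its end the particle
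is in
$$
Z^\pm_n=\{y:\operatorname{dist}(y\cdot e_n,\,l_n(\bZ\pm1/4))\leq l_n/10\}.
$$
We claim that, if the particle is in $Q^4$ at the start of an $n$-block
$I\times Q$, $n\leq k$, then the block succeeds with conditional probability at
least $1-2\pi_0$.

Consider the following events.

(a) The oscillation of $w$ on $I$ is at most $l_n/M$.

(b) In each round, the oscillation of $w$ after the long pause is at most
$l_{n+1}/10$.

(c) At the end of each long pause the particle is in $(Q')^5$ for some
$(n+1)$-cell $Q'$.

During a long pause the particle makes a Gaussian step of variance $r_{n+1}^2$
in each coordinate. So (c) fails with conditional probability at most $\pi_0/3$
if $\Lambda$ is large. The same is then true of (b) for small $\kappa$ and of
(a) for large $\lambda$, uniformly in $n$.

For $n=k$ only (a) is needed: on it the particle stays in $Q^2$ and the block
succeeds. Let $n<k$, assume the claim for $n+1$, and suppose that (a)--(c) hold.
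During a steering phase the particle cannot leave its cell $Q'$, since it would
have to cross a drift-free strip of width $l_{n+1}$. Hence the drift moves it by
at most $2r_{n+1}$ in that phase. We take $\lambda\geq2M^2\Lambda$, so that all
steering phases together contribute at most $l_n/M$. While the particle is in
$Q^2$, each shear contributes at most $l_n/M$. Its total displacement is thus
less than $2l_n$, and it never leaves $Q^2$.

It follows that in each round $Q'$ has its own block, at the start of which the
particle is in $(Q')^4$. If this block succeeds in round $i$, then by (b) the
factor $\phi$ in \eqref{shear} equals $\varsigma_i$ throughout the following
shear. If at most one of these $M$ blocks fails, the final distance to
$l_n(\bZ\pm1/4)$ in direction $e_n$ is at most $5l_n/M=l_n/10$. Indeed, the
choice of signs, the noise, and the steering phases each contribute at most
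$l_n/M$, and the failure at most $2l_n/M$. By successive conditioning, the
$n$-block fails with probability at most
$\pi_0+\binom M2(2\pi_0)^2\leq2\pi_0$. This proves the claim. In particular, for
the aim $\pm$,
\begin{equation}\label{sep}
P\big(x^k_1\in Q_0^4,\ x^k_{1+T_0}\in Z_0^\pm\big)\geq
(1-2\pi_0)P(x+w_1\in Q_0^4).
\end{equation}

\emph{Step 3. Densities.} For $s\geq1$ the density $\mu$ of $x^k_s$ is a bounded
continuous weak solution of
$$
\partial_s\mu=\tfrac12\Delta\mu-\Div(\hat b\mu),\qquad
\hat b(s,y)=E\{\beta^k_s\mid x^k_s=y\}.
$$
Suppose that $\mu\leq A$ on the initial and lateral boundary of an $n$-block
$I\times Q$. Let $\tilde\mu$ be the bounded solution on $I\times\bR^2$ with drift
$\hat bI_Q$ and initial value $2A$. It is nonnegative and solves the heat
equation outside the core. Since (a) has probability at least $1/2$, we have
$\tilde\mu\geq A$ on $I\times\partial Q$. By comparison, $\mu\leq\tilde\mu$ in
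the block. For $n=0$ this inequality holds directly, with $A=1$.

Let $n<k$, and suppose that $\tilde\mu\leq A'$ everywhere at the start of a
steering phase. Rescale so that $r_{n+1}=1$, and let $N_0$ denote constants
depending only on $\Lambda$ and $\kappa$. Given $y_0$, take the function equal
on each unit cell to the value of $e^{-|y-y_0|}$ at its center, and mollify it at
radius $1/\Lambda$. The result $\psi$ is constant on each core and satisfies
$|\Delta\psi|\leq N_0\psi$. As the drift is supported in the cores,
$\frac d{ds}\int\psi\tilde\mu\leq N_0\int\psi\tilde\mu$. Hence every unit ball
has $\tilde\mu$-mass at most $N_0A'$ throughout the phase.

Let $(s,y)$ be on the initial or lateral boundary of a sub-block. The drift
vanishes in $B_{1/\Lambda}(y)$ from the start of the phase until time $s$. So
$(\tilde\mu-A')_+$, extended by zero to earlier times, is subcaloric there, and
the mean value inequality gives $\tilde\mu(s,y)\leq N_0A'$. The mass bound also
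gives $\tilde\mu\leq N_0A'$ everywhere at the end of the short pause. Shears and
long pauses do not increase the supremum.

Going through the $M$ rounds, we find $C\geq1$, \emph{independent of
$\lambda,n,k$}, such that $\mu\leq CA$ on the final boundary of the block and on
the initial and lateral boundaries of its sub-blocks. By induction,
$\mu\leq C^{n+1}$ on the whole boundary of every $n$-block, $1\leq n<k$. In a
$k$-block we have $\mu\leq\tilde\mu\leq NC^k$ by scaling, because there
$|\hat b|\sqrt{T_k}\leq N$. Let $U_n$ be the union of all $n$-blocks. Outside
$U_k$ the drift is divergence free, so the maximum principle gives, for $s\geq1$,
\begin{equation}\label{dens}
\mu\leq NC^n\ \text{ outside }U_n\quad(1\leq n\leq k),\qquad
\mu\leq NC^k\ \text{ everywhere}.
\end{equation}

\emph{Step 4. Passing to the limit.} There are at most $(M\lambda^2)^n$ blocks of
level $n$, so $|U_n|\leq(M\lambda^{-2})^n$. We finally require that
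$\lambda^{2-p}\geq2MC$ and $\lambda^2\geq2MC^m$. The drift $\beta^k$ is at most
$N\lambda^n$ on $U_n\setminus U_{n+1}$ for $n<k$, and at most $N\lambda^k$ on
$U_k$. By \eqref{dens},
\begin{equation}\label{tail}
E\int|\beta^k_s|^pI_{U_n}(s,x^k_s)\,ds\leq N2^{-n},\qquad0\leq n\leq k .
\end{equation}
Hence the pairs $(x^k_\cdot,w_\cdot)$ are tight. Let $(x_\cdot,w_\cdot)$ be a
limit in law. Then $w$ is a Wiener process relative to the filtration of this
pair.

The first bound in \eqref{dens} passes to the limit for every $n$. The time
projection of $\bigcap U_n$ has measure zero, since steering phases take less
than half of each block. By the choice of $\lambda$, the limit therefore has a
density in $L_m([1,T]\times\bR^2)$, and satisfies \eqref{tail} with $b(s,x_s)$ in
place of $\beta^k_s$. The field $bI_{U_n^c}$ is bounded, and continuous in $x$ for
almost all $s$. So \eqref{tail} gives, for each $T$ and $n$,
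$$
E\sup_{t\leq T}\Big|x_t-x-w_t-\int_0^t(bI_{U_n^c})(s,x_s)\,ds\Big|
\leq N2^{-n/p}.
$$
Letting $n\to\infty$, we see that $x_\cdot$ solves \eqref{sde}.

The events in \eqref{sep} are closed, so \eqref{sep} holds in the limit. Since
$Z_0^+\cap Z_0^-=\emptyset$ and $1-2\pi_0>1/2$, the two aims give different laws.
\qed

\end{document}
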